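\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\DA}{\mathrm{DA}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\EA}{\mathrm{EADAM}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Making every school choice mechanism credible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The designer of a school choice system can often favor a student in a way that no family can detect. We show that this problem can be removed for every mechanism, without disclosing anything about other students and without cryptographic assumptions. After collecting the reports of the $n$ students, the designer converses privately with each of them and then posts one public code. A code with $16n+8$ possible values suffices to rule out every safe deviation, while no group of students learns more than its own assignments. A code with about $\log_2(1/\eps)$ bits per student ensures that a deviation goes undetected with probability at most $\eps$, even if any number of students collude with the designer. We prove that both code lengths are asymptotically optimal for every individually rational and non-wasteful mechanism in which some school has bounded size. The disclosure needed for private and credible implementation is therefore essentially the same for all such mechanisms.
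\end{abstract}

\maketitle

\section{Introduction}

A family that takes part in centralized school choice submits a list and receives a school. It seldom sees enough to tell whether the announced rule was followed. \citet{SX} document cases of favoritism and error in China, Sweden, and the United States, and they ask which mechanisms protect families against such conduct. They call a mechanism \emph{credible} if the designer cannot benefit a student by a deviation for which every student has an innocent explanation.

Their findings point to a conflict between credibility and privacy. Deferred acceptance ($\DA$) is credible when the whole assignment is published. The Boston mechanism ($\BM$), top trading cycles ($\TTC$), and efficiency-adjusted deferred acceptance ($\EA$) are not credible even then. When each student sees only her own assignment, which is close to actual practice, none of the four is credible. It seems that a district must give up privacy, and also its freedom to choose a mechanism, in order to be trusted.

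This paper shows that it need give up neither. We add two things to the model. After the reports are submitted, the designer may exchange private messages with each student, whose replies are random draws. At the end, the designer posts one public \emph{code}. Students never communicate with one another, and they see only their own assignments. The designer knows every report, has unlimited computing power, and may tell different students different stories in any order she likes. There is no auditor, trusted device, or shared secret. We call this arrangement a \emph{procedure}. A procedure is \emph{private} if no group of students learns anything beyond its members' own assignments. In particular, the code must be statistically independent of the reports.

Our first theorem states that every mechanism has a private and credible procedure whose code takes $16n+8$ values, where $n$ is the number of students. For a district with 60,000 applicants, this is a six-digit number that carries no information about anyone. The procedure rules out all safe deviations, including those that benefit nobody.

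Credibility asks only that a deviation run some risk of detection. Our second theorem makes detection nearly certain, and it allows the favored students to keep quiet. For every mechanism and every $\eps>0$, there is a private procedure under which the designer and any set of accomplices cheat the remaining students unnoticed with probability at most $\eps$. The code has about $\log_2(1/\eps)$ bits per student.

Our third theorem gives matching lower bounds, which hold for every individually rational and non-wasteful mechanism and for every procedure. When some school has bounded size, credibility requires $\log_2 n-O(1)$ public bits, even if privacy is abandoned. A private procedure with error $\eps$ requires about $n\log_2(1/\eps)$ public bits. Finally, no private procedure is credible if the students' replies are deterministic, so one-way disclosure cannot replace the conversations.

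We then turn to implementation. The general procedures require very long private messages. We give a version that runs in polynomial time and needs two replies from each student, at the cost of bounding the size of coalitions. We also explain how to cover tie-breaking lotteries, affirmative action, and auctions.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:main} states and explains the three theorems. Section~\ref{sec:practice} discusses implementation, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proof} contains the proofs and Appendix~\ref{sec:example} a worked example.

\subsection{Related literature}

\citet{AL} introduce credibility and innocent explanations. We use their communication model, in which the designer contacts agents privately and sequentially, and add one public message. \citet{Mol} brings safe deviations to matching and shows that strategy-proof mechanisms that are stable or efficient exclude all of them only if they are dictatorial. \citet{SX} restrict attention to deviations that benefit some student and let the observed part of the assignment vary. Our positive results meet M\"oller's stronger requirement, and our lower bounds apply already to the weaker requirement of Sirguiado and Xie.

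Other work obtains verification by revealing information. \citet{HR} combine public cutoffs with sequential elicitation of preferences, and \citet{HZ} characterize reserve mechanisms that can be checked from cutoffs. \citet{GM} count the agents who must pool their information to expose a deviation. \citet{GT} show that a non-interactive public certificate for $\DA$ or $\TTC$ needs on the order of one bit per student. Our procedures apply to all mechanisms and reveal nothing. Cryptographic approaches to credibility rely on computational assumptions \citep{FW,CFK,CFG} or on physical devices \citep{ILM}, neither of which is available in our model.

Our proofs borrow several ideas. The first step of each general procedure adapts the proof of a disjunction due to \citet{CDS}. The polynomial-time version uses standard methods for proofs on secret-shared data \citep{Sha,BGW,AHIV,BBCGI}. The closest technical antecedent is out-of-band authentication. \citet{NSS} show that two parties who share an insecure channel can authenticate a long message by comparing $2\log_2(1/\eps)+O(1)$ bits, and that this is optimal. \citet{RS} extend this to a group with an honest sender. The repeated shortening of a message through random challenges comes from these papers, and the code length in our Theorem~\ref{thm:reliable} parallels theirs. In our setting, the party who posts the code is the adversary, any set of participants may be corrupt, and a single complaint exposes her. We know of no counterpart in that literature to the logarithmic bounds of Theorems~\ref{thm:credible} and~\ref{thm:lower}(i). The upper bound combines voting by veto \citep{Mue} with an iteration in the style of \citet{Lin}. The product inequality behind Theorem~\ref{thm:lower}(ii) is a known device from collective coin flipping \citep{GGL,ABDR}.

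\section{Model}\label{sec:model}

There is a set $I=\{1,\dots,n\}$ of students, with $n\ge3$, and a finite set $S$ of schools. School $s$ has a quota $q_s\ge1$ and a priority order. All of this is fixed and publicly known. Student $i$ reports a strict preference $P_i$ over $S\cup\{\emptyset\}$, where $\emptyset$ means being unassigned. A \textbf{matching} $\mu$ gives each student an element $\mu(i)$ of $S\cup\{\emptyset\}$ and respects the quotas. A \textbf{mechanism} $\varphi$ selects a matching $\varphi[P]$ for each profile $P$. It is \textbf{individually rational} if no student ever prefers $\emptyset$ to her assignment, and \textbf{non-wasteful} if no student ever prefers a school with an empty seat to her assignment. Logarithms are to base two.

Once the reports are in, the designer has $R$ \textbf{exchanges} with each student. In an exchange, she sends a private message and the student replies. A student's \textbf{conversation} is the list of her own exchanges. A \textbf{strategy} for the designer specifies whom to contact next and what to send, possibly at random, as a function of $P$ and all earlier exchanges. When all conversations are complete, the strategy selects a code $v$ and a matching $\mu$.

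A \textbf{procedure} for $\varphi$ consists of the number $R$, finite sets of messages and replies, a finite set $\Sigma$ of codes, and the following two objects.
\begin{itemize}
\item A \textbf{reply rule} for each student. It gives the distribution of her next reply as a function of her report, her conversation so far, and the current message. Each reply is drawn with fresh randomness.
\item An \textbf{announced strategy} for the designer, which always selects $\mu=\varphi[P]$.
\end{itemize}
The \textbf{length} of the code is $\log|\Sigma|$.

Student $i$'s \textbf{observation} consists of her report, her conversation, the code, and $\mu(i)$. As in \citet{AL}, she does not observe when other students are contacted. Her observation has an \textbf{innocent explanation} if, for some $P'_{-i}$, it has positive probability under the announced strategy at $(P_i,P'_{-i})$. Otherwise she \textbf{detects} a deviation. A matching $\mu$ \textbf{favors} a student at $P$ if she strictly prefers $\mu(i)$ to $\varphi[P](i)$.

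\begin{definition}\label{def:credible}
A strategy is \textbf{safe} at $P$ if, with probability one, no student detects a deviation. A procedure is \textbf{credible} if no strategy that is safe at some $P$ favors a student at $P$ with positive probability. It is \textbf{transparent} if every strategy that is safe at $P$ selects $\varphi[P]$ with probability one.
\end{definition}

Transparency implies credibility. With $R=0$ and $|\Sigma|=1$, credibility is the notion of \citet{SX} for students who observe their own assignment. With $R=0$ and the matching as the code, it is their notion for students who observe the entire assignment.

A student who benefits from a deviation is unlikely to report it. Suppose that only the students in a set $H$ will complain, and call the others \textbf{accomplices}. No procedure can stop accomplices from changing their reports. We therefore call $\mu$ \textbf{legitimate for $H$} at $P$ if some profile $P'$ satisfies $P'_i=P_i$ and $\varphi[P'](i)=\mu(i)$ for all $i\in H$. For $H=I$, this means $\mu=\varphi[P]$.

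\begin{definition}\label{def:reliable}
A procedure is \textbf{$\eps$-reliable} if, for every profile $P$, nonempty $H\subseteq I$, and strategy, the probability that $\mu$ is not legitimate for $H$ and no student in $H$ detects a deviation is at most $\eps$.
\end{definition}

\begin{definition}\label{def:private}
A procedure is \textbf{private} if the following holds under the announced strategy for every $T\subseteq I$, however the members of $T$ choose their replies. The joint distribution of the code and the observations of $T$ depends on $P$ only through $(P_i,\varphi[P](i))_{i\in T}$.
\end{definition}

Taking $T=\emptyset$ shows that the code of a private procedure has the same distribution at every profile. Since replies never affect the matching under the announced strategy, a procedure also leaves the incentive properties of $\varphi$ unchanged.

\section{Main results}\label{sec:main}

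We first show that credibility places no restriction on the mechanism and has no cost in privacy.

\begin{thm}\label{thm:credible}
Every mechanism has a private and transparent procedure with $|\Sigma|=16n+8$.
\end{thm}

The proof has two parts. In the first, the designer produces a long \emph{record} that certifies the assignments without revealing them. Consider any pattern of reports and assignments that cannot occur under $\varphi$. Each student who fits her part of the pattern is given a random label. The students then draw a random challenge, and the record must list labels that add up to it. If some student does not fit the pattern, the designer is free to choose that student's label afterwards, and nobody can tell whose label was chosen late. If all of them fit, the labels were fixed before the challenge and are unlikely to add up to it.

This argument works only if all students receive the same record. The second part enforces this with a short code. An ordinary checksum would not do, since the designer could search for two records with the same checksum. Instead, each record determines a ballot of $2n+1$ candidates, and different ballots share at most $n+1$ candidates. Each student strikes one candidate, the designer returns a list of $n+1$ survivors, and each student strikes again. If two students hold different ballots, there is a moment when at most $n+1$ candidates are acceptable to everyone and at least $n+1$ strikes are still to come. The designer then risks having no common survivor. The survivor has a shorter description than the record, so repeating the vote leads to a short code.

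The risk of detection in Theorem~\ref{thm:credible} can be very small, and it may be borne by the favored student's own conversation. The next result removes both weaknesses.

\begin{thm}\label{thm:reliable}
Let $0<\eps<1$ and $\lambda=\lceil\log(1/\eps)\rceil$. Every mechanism has a private and $\eps$-reliable procedure whose code has length $n(\lambda+\lceil\log\lambda\rceil+9)$.
\end{thm}

For an error below one in a million, the code has 34 bits per student, whatever the mechanism and the number of schools. Families who ignore the procedure can be counted as accomplices, so the guarantee to the others survives in the form given by Definition~\ref{def:reliable}.

The record is the same as before, but the vote is replaced by a jointly drawn string. The students contribute to the string one bit at a time, and the record determines a permutation that is applied to it. Suppose that two students hold different records. Halfway through their conversations, only a few outputs remain possible for both. Each of these outputs requires the designer to have guessed all the bits that the two students have yet to draw.

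Could a better mechanism, or a better procedure, do with less? Say that $\varphi$ \textbf{follows priorities at $s$} if $s$ admits its highest-priority applicants whenever no other school is acceptable to anyone. This holds for $\DA$, $\BM$, $\TTC$, and $\EA$.

\begin{thm}\label{thm:lower}
Let $\varphi$ be individually rational and non-wasteful, and let $s$ be a school with quota $q\le n-2$. Fix any procedure for $\varphi$.
\begin{itemize}
\item[(i)] If the procedure is credible, then $|\Sigma|\ge\lfloor n/(q+1)\rfloor$. If $\varphi$ also follows priorities at $s$, then $|\Sigma|\ge\lfloor(n-q+1)/2\rfloor$.
\item[(ii)] Suppose that the code has the same distribution at every profile. Then, at some profile, there is a strategy that always favors a student and goes undetected with probability at least $|\Sigma|^{-1/(n-q-1)}$. Hence a private and $\eps$-reliable procedure has code length at least $(n-q-1)\log(1/\eps)$.
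\item[(iii)] If the code has the same distribution at every profile and the reply rules are deterministic, then the procedure is not credible.
\end{itemize}
\end{thm}

Each deviation in the proof is of the simplest kind. The designer ignores one application and completes the procedure with the other students. She must then lead the victim to accept the code that has emerged. The victim is protected only if her replies could have ruled that code out. Part~(i) shows that a small set of codes cannot give this power to every potential victim. Part~(ii) shows that the students' joint influence over the code is bounded by its length, so that some student has little influence.

The three theorems determine how much must be made public. If some school has at most $n/2$ seats, the shortest credible code for each of $\DA$, $\BM$, $\TTC$, and $\EA$ has length between $\log n-2$ and $\log n+5$. For every individually rational and non-wasteful mechanism, the shortest code of a private and $\eps$-reliable procedure has length
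\[
(1+o(1))\,n\log(1/\eps)\qquad\text{as }\eps\to0\text{ and }\min_s q_s/n\to0.
\]
Part~(ii) also shows that the small risk of detection in Theorem~\ref{thm:credible} is unavoidable with a private code of that length.

\section{Verification in practice}\label{sec:practice}

\subsection{Computation}\label{sec:computation}

The record used above has an entry for every impossible pattern, so it is exponentially long. This can be avoided if coalitions are of bounded size. Encode each student's report and assignment as a bit string. Let $N\ge n$ be the size of a Boolean circuit that checks whether the $n$ strings encode a profile $P$ together with $\varphi[P]$. For any mechanism that runs in polynomial time, $N$ is polynomial in the size of the market.

\begin{prop}\label{prop:efficient}
Let $0<\eps<1$ and let $t$ be an integer with $0\le t<n/2$. There is a procedure for $\varphi$ with two exchanges per student and code length $O(n\log(N/\eps))$ such that:
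\begin{itemize}
\item[(i)] Definition~\ref{def:private} holds for all $T$ with $|T|\le t$.
\item[(ii)] Definition~\ref{def:reliable} holds for all $H$ with $|H|\ge2t+1$.
\item[(iii)] The announced strategy, the replies, and the checks that deliver~(ii) run in time polynomial in $N$ and $\log(1/\eps)$.
\end{itemize}
\end{prop}

For instance, one procedure can withstand both a curious coalition and a set of accomplices, each comprising just under a third of the students.

\subsection{Weak priorities}

Hidden tie-breaking is an obstacle of its own. \citet{SX} show that it can destroy the credibility of $\DA$ even when the whole assignment is public. The proofs of Theorems~\ref{thm:credible} and~\ref{thm:reliable} use only that reports and individual outcomes lie in finite sets, so they can cover the lottery as well.

Number the possible tie-breakings $0,\dots,K-1$. Each student adds a uniformly random ticket from this range to her report, and the mechanism uses the sum of the tickets modulo $K$. The lottery is then uniform whatever ticket any one student submits. Applied to the enlarged reports, the theorems prevent the designer from altering either the lottery or the assignment, and no lottery number is disclosed. This protection of the lottery assumes that there are no accomplices, because an accomplice could pick her ticket after learning the others.

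\subsection{Other rules and markets}

For the same reason, Theorems~\ref{thm:credible} and~\ref{thm:reliable} apply to limits on list length, to reserves, and to majority quotas. They also apply to sealed-bid auctions with finitely many possible bids, where a bidder's outcome is her allocation and payment. A second-price auction among known bidders can thus be made transparent while the losing bids stay as secret as the outcome allows. This is consistent with the trilemma of \citet{AL}, whose static auctions have neither later exchanges nor a public code.

\section{Conclusion}\label{sec:conclusion}

When students can only read what the designer discloses, credibility depends on the mechanism and conflicts with privacy. When they can also answer her with random draws, every mechanism can be made credible in complete privacy. The public announcement that this requires is short, and its length is essentially the same for all mechanisms. A district can therefore choose its mechanism for stability, efficiency, or incentives, and treat credibility as a separate problem.

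Some questions remain. We have determined the number of codes needed for credibility only up to a constant factor. Our polynomial-time procedure does not handle coalitions of all sizes. Finally, our lower bounds use the designer's freedom to order the conversations, and a common clock with enforced deadlines might permit shorter codes.

\appendix
\section{Omitted proofs}\label{sec:proof}

In each procedure below, students perform \emph{checks} that always pass under the announced strategy. A student whose check fails therefore detects a deviation. Every student checks that each message has the required form. For definiteness, she replaces a malformed message by a fixed well-formed one and carries on.

The announced strategy proceeds in rounds, with one exchange per student in each round. Other strategies may interleave the conversations arbitrarily. Since exchanges occur one at a time, all messages and replies are totally ordered. We often stop a play between a message and the reply to it.

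\subsection{Proofs for Section~\ref{sec:main}}

\subsubsection{The record step}

A \textbf{forbidden pattern} $f$ consists of a nonempty set $H_f\subseteq I$ and pairs $(P_i^f,s_i^f)_{i\in H_f}$ such that no profile $P$ satisfies $P_i=P_i^f$ and $\varphi[P](i)=s_i^f$ for all $i\in H_f$. There are finitely many forbidden patterns. Fix an integer $\beta\ge1$, and let $G=\{0,1\}^{n\beta}$ with coordinatewise addition modulo two.

In the first exchange, the designer tells student $i$ her assignment $s_i=\varphi[P](i)$. Say that $i$ \textbf{fits} $f$ if $i\in H_f$ and $(P_i,s_i)=(P_i^f,s_i^f)$. For each $f$ that $i$ fits, the designer also sends her an independent uniform \textbf{label} $e_i^f\in G$. The student replies with a uniform $r_i\in\{0,1\}^\beta$.

Let $r=(r_1,\dots,r_n)\in G$. Independently for each $f$, the designer draws the labels of the members of $H_f$ who do not fit $f$, uniformly subject to
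\begin{equation}\label{eq:sum}
\sum_{i\in H_f}e_i^f=r.
\end{equation}
This is possible because $f$ is forbidden, so some member of $H_f$ does not fit it. The designer sends every student the \textbf{record}, which consists of $r$ and all labels. Student $i$ checks that the record satisfies \eqref{eq:sum} for every $f$ and that it lists $r_i$ and her own labels correctly. At the end of the procedure, she checks that $\mu(i)=s_i$.

\begin{lm}\label{lm:record}
The record step has the following properties.
\begin{itemize}
\item[(i)] Under the announced strategy, for any $T\subseteq I$ and any way in which its members reply, the joint distribution of the record and the first exchanges of $T$ depends on $P$ only through $(P_i,\varphi[P](i))_{i\in T}$.
\item[(ii)] Fix any strategy and a nonempty $H\subseteq I$. Let $j$ be the last member of $H$ to have her first exchange, and suppose that the assignments announced to $H$ are not legitimate for $H$. Then the history before $j$'s reply determines a string $r_j^*$ with the following property: if all members of $H$ receive the same record and pass their checks, then $r_j=r_j^*$.
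\end{itemize}
\end{lm}

\begin{proof}
For part~(i), the reports and assignments of $T$ determine which labels its members receive, and these labels are independent and uniform. The replies of the other students are uniform and independent of all labels. Now condition on the first exchanges of $T$ and on $r$. For each $f$, choose a member $i_f$ of $H_f$ who does not fit $f$. The labels of $f$ that were not sent to $T$, other than $e^f_{i_f}$, are independent and uniform, and $e^f_{i_f}$ is determined by \eqref{eq:sum}. Hence $(e_i^f)_{i\in H_f}$ is uniform on the vectors that satisfy \eqref{eq:sum} and agree with the labels sent to $T$, independently across $f$. This description does not involve the reports or assignments of students outside $T$.

For part~(ii), the reports and announced assignments of $H$ form a forbidden pattern $f$ with $H_f=H$, and every member of $H$ fits it. All of them have therefore received their labels for $f$ before $j$ replies. Let $r^*$ be the sum of these labels. A common record that passes all checks has $r=r^*$, and its $j$th component is $r_j$. Take $r_j^*$ to be the $j$th component of $r^*$.
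\end{proof}

The record step is followed by a sequence of \textbf{stages}. In a stage, each student turns an \emph{input} into an \emph{output}. Her input to the first stage is her record, and her input to each later stage is her previous output. Her first reply in a stage follows the message that determines her input. Under the announced strategy, all students have the same output in each stage, and the last output is the code. Each student checks that the code equals her last output.

In every stage, the announced messages and the prescribed replies depend only on the record, the later exchanges, and fresh randomness. By Lemma~\ref{lm:record}(i), every procedure of this form is private.

\subsubsection{Proof of Theorem~\ref{thm:credible}}

For an integer $a\ge8$, let $Y_a=\{1,\dots,2n+1\}\times\{1,\dots,a\}$.

\begin{lm}\label{lm:ballots}
There are at least $(2n+1)a^2$ subsets of $Y_a$ of size $2n+1$ such that any two have at most $n+1$ elements in common.
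\end{lm}

\begin{proof}
We use the greedy argument of \citet{Gil}. Take a maximal set of words in $\{1,\dots,a\}^{2n+1}$ such that any two differ in at least $n$ positions. By maximality, every word differs from some chosen word in at most $n-1$ positions. Each chosen word accounts in this way for at most $\binom{2n+1}{n-1}a^{n-1}\le4^na^{n-1}$ words. The number of chosen words is thus at least
\[
a^{n+2}/4^n\ge2^na^2\ge(2n+1)a^2,
\]
where we use $a\ge8$ and $n\ge3$. The graphs of the chosen words are the required subsets.
\end{proof}

The \textbf{veto stage} with parameter $a$ accepts at most $(2n+1)a^2$ possible inputs. Assign to each input $x$ a distinct \textbf{ballot} $B_x\subseteq Y_a$ from Lemma~\ref{lm:ballots}. A student with input $x$ proceeds as follows.
\begin{enumerate}
\item She strikes a uniformly random element of $B_x$ and reports it.
\item She receives a list and checks that it consists of $n+1$ elements of $B_x$ and omits her strike. She strikes a uniformly random element of the list and reports it.
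\item She receives one element and checks that it is on the list and is not her second strike. This element is her output.
\end{enumerate}
The announced strategy sends everyone the same list of $n+1$ unstruck elements, and then the same unstruck element of that list. These exist because each round removes at most $n$ elements.

\begin{lm}\label{lm:veto}
There is a rule for choosing strikes, based only on the history of play, with the following property. Whatever the designer does, if the inputs are not all equal and all checks pass, then the outputs are not all equal.
\end{lm}

\begin{proof}
Once a student has her input, define her \emph{live set}. It starts as her ballot, loses each element that she strikes, and is replaced by her list when she receives it. While her checks pass, her live set only shrinks, and it contains her eventual output. Let $Z$ be the intersection of the live sets of the students who have their inputs. Then $Z$ only shrinks as well. The rule is to strike an element of $Z$ whenever $Z$ is nonempty, and to strike any permitted element otherwise.

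Consider the first moment at which either all students have their inputs or some student has received her list. We claim that $|Z|\le n+1$ and that at least $n+1$ strikes remain. None of the $n$ second strikes has been made at this moment. If all students have their inputs, then two ballots differ, so $|Z|\le n+1$. Moreover, the student who has just received her input has not made her first strike. Otherwise, some student has just received her list, so again $|Z|\le n+1$. Moreover, some student lacks her input and so has not made her first strike. This proves the claim.

Each remaining strike removes an element of $Z$ unless $Z$ is already empty. Thus $Z$ is empty at the end of the stage. Since a common output would belong to $Z$, there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:credible}]
Use the record step with $\beta=1$. Choose $U\ge1$ such that the number of possible records is at most $(2n+1)8^{2^U}$. Run veto stages with parameters $8^{2^{U-1}},\dots,8^4,8^2,8$, in this order. The stage with parameter $a$ has $(2n+1)a$ possible outputs, which is the number of inputs that the next stage accepts. The last stage has $16n+8$ possible outputs. The procedure is private, as noted above.

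Suppose that a strategy is safe at $P$ and selects a matching $\mu\ne\varphi[P]$ on some play of positive probability. Since a random strategy is a mixture of finitely many deterministic ones, we may assume that it is deterministic. All checks pass on this play, so the announced assignments are those of $\mu$. Stop the play at the first moment at which one of the following occurs.
\begin{itemize}
\item[(A)] Some student has just received a record.
\item[(B)] The last student to have her first exchange is about to reply.
\end{itemize}
No strike has been made so far. In case~(A), some student $j$ has not had her first exchange. Continue the play so that $r_j$ differs from the $j$th bit of $r$ in the record just received. In case~(B), let $j$ be the student about to reply. All assignments have been announced, and they are not legitimate for $I$. Continue the play so that $r_j$ differs from the bit $r_j^*$ of Lemma~\ref{lm:record}(ii). In both cases, either a check fails or the students' records are not all equal.

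Let every strike in the continuation follow the rule of Lemma~\ref{lm:veto} for its stage. By induction over the stages, either a check fails or the last outputs are not all equal. In the latter event, some student's last output differs from the code. The play that we have constructed has positive probability, and some student detects a deviation on it. This contradicts safety, so the procedure is transparent.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:reliable}}

Fix an integer $b\ge2$, and let $X=\{0,1\}^{2nb}$ and $Y=\{0,1\}^{nb}$. View each element of $Y$ as $b$ blocks of $n$ bits. For $1\le\tau\le b$, a \textbf{$\tau$-cylinder} is the set of all elements of $Y$ whose first $\tau$ blocks take given values.

\begin{lm}\label{lm:perm}
There are permutations $(\pi_x)_{x\in X}$ of $Y$ such that $|\pi_x(A)\cap\pi_{x'}(A')|\le6b$ whenever $x\ne x'$, $A$ is a $\tau$-cylinder, $A'$ is a $\tau'$-cylinder, and $\tau+\tau'=b+1$.
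\end{lm}

\begin{proof}
Draw the permutations independently and uniformly, and let $d=6b+1$. Fix $x,x',A,A'$ as in the statement. A given set of $d$ elements of $A$ is mapped by $\pi_x$ into $\pi_{x'}(A')$ with probability at most $(|A'|/|Y|)^d$. Hence the intersection has at least $d$ elements with probability at most $(|A||A'|/|Y|)^d=2^{-nd}$. There are at most $2^{4nb}\cdot b\cdot2^{n(b+1)}$ choices of $(x,x',A,A')$. The probability that some choice violates the bound is thus at most $b\,2^{-nb}<1$.
\end{proof}

The \textbf{permutation stage} with parameter $b$ has inputs in $X$, outputs in $Y$, and $b$ rounds. In each round, every student sends a uniform bit. The designer returns the block of all $n$ bits, and each student checks her own bit in it. A student who has input $x$ and has received the blocks $u\in Y$ has output $\pi_x(u)$.

\begin{lm}\label{lm:stage}
Fix any strategy and a nonempty $H\subseteq I$. The probability that the members of $H$ do not all have the same input, pass all their checks, and all have the same output is at most $24b\,2^{-b}$.
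\end{lm}

\begin{proof}
Let $j$ be the last member of $H$ to receive her input. At that moment, all inputs of $H$ are determined. If they are not all equal, let $i$ be the lowest-numbered member of $H$ with $x_i\ne x_j$. Students $i$ and $j$ have so far received at most $b$ blocks in total. Stop when this total first reaches $b+1$. Their blocks then define a $\tau$-cylinder $A$ and a $\tau'$-cylinder $A'$ with $\tau+\tau'=b+1$.

The student who has just received a block has drawn as many bits in this stage as she has received blocks. The other has drawn at most one more bit than she has received blocks. Hence at least $2b-(b+2)=b-2$ of their bits remain to be drawn.

A common output must lie in $\pi_{x_i}(A)\cap\pi_{x_j}(A')$, which is already determined and has at most $6b$ elements. Each element determines all blocks of both students. If their checks pass, it also determines all their remaining bits. Conditional on the history, each element is therefore a common output that passes the checks with probability at most $2^{-(b-2)}$. Summing over the elements gives the bound.
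\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reliable}]
Let $b_0=\lambda+\lceil\log\lambda\rceil+9$, and use the record step with $\beta=b_0$. Choose $U\ge1$ such that every record can be encoded in $2^Unb_0$ bits. Run permutation stages with parameters $2^{U-1}b_0,\dots,2b_0,b_0$, in this order. The procedure is private, and its code has length $nb_0$.

Fix $P$, a nonempty $H$, and a strategy. Suppose that $\mu$ is not legitimate for $H$ and that no member of $H$ detects a deviation. Then the assignments announced to $H$ are not legitimate, and the last outputs of $H$ all equal the code. So either the members of $H$ all hold the same record, or some stage turns unequal inputs into equal outputs. By Lemmas~\ref{lm:record}(ii) and~\ref{lm:stage}, the probability of this event is at most
\[
2^{-b_0}+24\sum_{u\ge0}2^ub_0\,2^{-2^ub_0}\le49\,b_0\,2^{-b_0},
\]
since each term of the sum is at most half of the preceding one. Finally, $b_0\le2\lambda+8\le10\lambda$ and $2^{-b_0}\le\eps/(512\lambda)$. The probability is therefore at most $490\eps/512<\eps$.
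\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lower}}

Call a student an \textbf{applicant} if $s$ is her only acceptable school. Fix one such report, and one report with no acceptable school. For $Y\subseteq I$, let $P^Y$ be the profile in which the members of $Y$ submit the first report and all other students submit the second. Let $C(Y)$ be the set of students whom $\varphi[P^Y]$ assigns to $s$. Individual rationality and non-wastefulness imply that $C(Y)\subseteq Y$, that $|C(Y)|=\min\{q,|Y|\}$, and that everyone else is unassigned.

Fix an applicant $j$, a code $v$, and a partial conversation $h$ with $j$. Consider the event that $j$'s completed conversation, together with the code $v$ and the assignment $\emptyset$, has an innocent explanation. Let $p_j(v\mid h)$ be the largest probability of this event that the designer can achieve by continuing $h$. Write $p_j(v)$ when $h$ is empty. If $h$ is complete, then $p_j(v\mid h)\in\{0,1\}$. Otherwise, $p_j(v\mid h)$ is the maximum, over the next message, of its expected value after the next reply.

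To \textbf{simulate} $P^Y$ with stand-ins for a set $A$, the designer runs the announced strategy for $P^Y$. She contacts the students outside $A$ and supplies the replies of $A$ herself, using only replies that have positive probability at $P^Y$. Suppose that the true reports outside $A$ agree with $P^Y$. Then the resulting play has positive probability under the announced strategy at $P^Y$. If the designer posts the resulting code and selects $\varphi[P^Y]$, no student outside $A$ detects a deviation.

A \textbf{ladder} of length $\ell$ consists of students $j_1,\dots,j_\ell$ and sets $Y_1,\dots,Y_\ell\subseteq I$ such that, for every $t$,
\[
j_t\notin Y_t,\qquad |Y_t|\ge q,\qquad j_t\in C(Y_t\cup\{j_t\}),\qquad j_u\in Y_t\setminus C(Y_t)\ \text{ for all }u>t.
\]

\begin{lm}\label{lm:ladder}
If there is a ladder of length $\ell$, then every credible procedure has $|\Sigma|\ge\ell$.
\end{lm}

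\begin{proof}
Suppose that $|\Sigma|<\ell$, and let $E_t=\{v\in\Sigma:p_{j_t}(v)<1\}$. If $v\in E_t$, then applicant $j_t$ can \emph{avoid} $v$ in the following sense. After every message, she has a reply of positive probability that keeps $p_{j_t}(v\mid h)$ below one. If she always uses such a reply, her completed conversation has no innocent explanation together with $v$ and $\emptyset$.

Since $|\Sigma|<\ell$, the sets $E_1,\dots,E_\ell$ have no system of distinct representatives. Let $t$ be the largest index such that $E_t,\dots,E_\ell$ have none. Choose distinct $v_u\in E_u$ for $u>t$. By the theorem of \citet{Hal}, there is a set $L\subseteq\{t,\dots,\ell\}$ with $|\bigcup_{u\in L}E_u|<|L|$. The distinct codes $v_u$ with $u\in L\setminus\{t\}$ all belong to this union. It follows that $t\in L$ and
\begin{equation}\label{eq:hall}
\bigcup_{u\in L}E_u=\{v_u:u\in L\setminus\{t\}\}.
\end{equation}

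Let the true profile be $P^{Y_t\cup\{j_t\}}$, and let $A=\{j_u:u\in L\}$. The designer simulates $P^{Y_t}$ with stand-ins for $A$. The stand-in for $j_t$ follows her reply rule. For $u\in L\setminus\{t\}$, student $j_u$ is an applicant at $P^{Y_t}$, and her stand-in avoids $v_u$. Let $v$ be the resulting code.

Every observation in the simulated play has an innocent explanation, and $\varphi[P^{Y_t}]$ leaves all of $A$ unassigned. Hence $v\ne v_u$ for all $u\in L\setminus\{t\}$. By \eqref{eq:hall}, $p_j(v)=1$ for every $j\in A$. The designer now conducts the real conversations with the members of $A$, all of whom are applicants, so as to attain these probabilities. She posts $v$ and selects $\varphi[P^{Y_t}]$. This strategy is safe.

The sets $C(Y_t)$ and $C(Y_t\cup\{j_t\})$ both have $q$ members, and only the second contains $j_t$. Some member of $C(Y_t)$ is therefore favored, so the procedure is not credible.
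\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For part~(i), we construct ladders. Let $X_0=I$. For $t=1,\dots,\lfloor n/(q+1)\rfloor$, choose $j_t\in C(X_{t-1})$ and set
\[
Y_t=X_{t-1}\setminus\{j_t\},\qquad X_t=Y_t\setminus C(Y_t).
\]
Each step removes $q+1$ students, so $|Y_t|\ge q$ throughout. Every $j_u$ with $u>t$ lies in $X_t$. This is a ladder, and Lemma~\ref{lm:ladder} gives the first bound.

If $\varphi$ follows priorities at $s$, number the students in decreasing order of priority at $s$. For $t\le\lfloor(n-q+1)/2\rfloor$, let $j_t=q+2t-2$ and $Y_t=\{1,\dots,q-1\}\cup\{j_t+1,\dots,n\}$. Then $j_t\in C(Y_t\cup\{j_t\})$ and $C(Y_t)=\{1,\dots,q-1\}\cup\{j_t+1\}$. This is again a ladder, which gives the second bound.

We turn to part~(ii). Let $J$ be the set of students outside $C(I)$ who belong to $C(Y)$ for some $Y$ with $|Y|=q+1$. Any two students lie together in some set of size $q+1$, and only one member of that set is rejected. So at most one student outside $C(I)$ is missing from $J$. Thus $m=|J|\ge n-q-1\ge1$.

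Let $D$ be the common distribution of the code, and fix $v\in\Sigma$. Run the announced strategy at $P^I$, and let $h_j$ be the current conversation of student $j$. The product $\prod_{j\in J}p_j(v\mid h_j)$ is a nonnegative supermartingale. Indeed, an exchange changes at most one factor, and it does not increase the conditional expectation of that factor. If the code turns out to be $v$, the final product equals one, because all members of $J$ are unassigned and have innocent explanations. Therefore
\begin{equation}\label{eq:product}
D(v)\le\prod_{j\in J}p_j(v).
\end{equation}
By \eqref{eq:product}, the inequality of arithmetic and geometric means, and convexity,
\[
\frac1m\sum_{j\in J}\sum_{v\in\Sigma}D(v)\,p_j(v)\ge\sum_{v\in\Sigma}D(v)^{1+1/m}\ge|\Sigma|^{-1/m}.
\]
Hence some $j\in J$ satisfies $\sum_vD(v)p_j(v)\ge|\Sigma|^{-1/(n-q-1)}$.

Choose $Y$ with $|Y|=q+1$ and $j\in C(Y)$, and let the true profile be $P^Y$. The designer simulates $P^{Y\setminus\{j\}}$ with a stand-in for $j$ who follows her reply rule. The resulting code $v$ has distribution $D$. The designer then converses with the real student $j$ so as to attain $p_j(v)$. She posts $v$ and selects $\varphi[P^{Y\setminus\{j\}}]$. This matching favors the student in $Y\setminus C(Y)$. Only $j$ can detect the deviation, and she fails to do so with probability $\sum_vD(v)p_j(v)$. This proves the first claim of part~(ii). The second follows from Definition~\ref{def:reliable} with $H=I$.

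For part~(iii), deterministic replies imply that each $p_j(v)$ is zero or one. By \eqref{eq:product}, $p_j(v)=1$ whenever $j\in J$ and $D(v)>0$. The strategy just described is then safe, and it favors a student.
\end{proof}

\subsection{Proof for Section~\ref{sec:computation}}

\begin{proof}[Proof of Proposition~\ref{prop:efficient}]
Fix an integer $\beta\ge1$, to be chosen below. Identify $\{0,1\}^{n\beta}$ with the field $F$ of order $2^{n\beta}$, and fix distinct nonzero $\alpha_1,\dots,\alpha_n\in F$.

We may assume that the circuit consists of $O(N)$ NAND gates. Introduce a variable $e_k$ for each wire. Impose the equation $e_k^2=e_k$ for each input, $e_k=1-e_{k'}e_{k''}$ for each gate, and $e_k=1$ for the output. Write these $O(N)$ equations as $Q_g(e)=0$, where each $Q_g$ has degree at most two. Values of the input variables extend to a solution if and only if they encode a profile $P'$ together with $\varphi[P']$. For an input wire $k$, let $i(k)$ be the student to whom it belongs.

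Let $V$ be the vector space of tuples of polynomials over $F$ with the following components:
\begin{itemize}
\item for each wire $k$, a polynomial $a_k$ of degree at most $t$;
\item for each input wire $k$, a polynomial $f_k$ of degree at most $t$ with $f_k(\alpha_{i(k)})=a_k(0)$;
\item for each equation $g$, a polynomial $c_g$ of degree at most $2t$ with $c_g(0)=0$.
\end{itemize}

\emph{The procedure.} Let $e$ be the solution that corresponds to $P$. The designer draws each $a_k$ uniformly subject to $a_k(0)=e_k$, and each $f_k$ uniformly subject to $f_k(\alpha_{i(k)})=e_k$, all independently. She sets $c_g=Q_g((a_k)_k)$. This defines an element $w\in V$. She also draws an independent uniform $z\in V$.

In the first exchange, student $i$ receives her assignment $s_i$ and the vectors of values $w_i=w(\alpha_i)$ and $z_i=z(\alpha_i)$. She performs two \emph{local checks} on $w_i$. The entries $f_k(\alpha_i)$ with $i(k)=i$ must encode $(P_i,s_i)$, and $c_g(\alpha_i)$ must equal $Q_g((a_k(\alpha_i))_k)$ for every $g$. She replies with a uniform $r_i\in\{0,1\}^\beta$.

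In the second exchange, she receives the record $x=(r,y)$, where $r=(r_1,\dots,r_n)\in F$ and $y=z+rw$. She checks that $r_i$ is listed correctly, that $y\in V$, and that $y(\alpha_i)=z_i+rw_i$. She replies with a fresh uniform $\rho_i\in\{0,1\}^\beta$.

The record is a list of $d+1=O(nN)$ field elements, where $d$ does not depend on $\beta$. Let $\chi_x$ be the polynomial with these coefficients. The code is $(\rho,\chi_x(\rho))$, where $\rho=(\rho_1,\dots,\rho_n)\in F$. Each student checks her own component of $\rho$, checks the value $\chi_x(\rho)$ against her record, and checks that $\mu(i)=s_i$. All of this takes time polynomial in $N$ and $\beta$.

\emph{Privacy.} Let $|T|\le t$. The values of a uniform polynomial of degree at most $t$ at any $t+1$ points are independent and uniform. Hence the values of the $a_k$ and $f_k$ received by $T$ are independent and uniform, except for those that equal the members' own bits. The values of the $c_g$ are functions of these, and $(z_i)_{i\in T}$ is independent of $w$. Conditional on $w$, on $r$, and on the first exchanges of $T$, the tuple $y$ is uniform on the elements of $V$ that satisfy $y(\alpha_i)=z_i+rw_i$ for all $i\in T$. This set depends only on $r$ and on the messages sent to $T$. The code is a function of the record and the second replies, so~(i) holds.

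\emph{Reliability.} Let $|H|\ge2t+1$, and let $V_H=\{(y(\alpha_i))_{i\in H}:y\in V\}$. Write $w_H$ and $z_H$ for the vectors actually sent to $H$. Suppose that the local checks of $H$ pass and that $w_H$ consists of the values of some element of $V$. For this element, $c_g$ and $Q_g((a_k)_k)$ have degree at most $2t$ and agree at $2t+1$ points, so they are equal. Thus $(a_k(0))_k$ solves all the equations. Moreover, $a_k(0)=f_k(\alpha_{i(k)})$ is the correct bit whenever $i(k)\in H$. The assignments announced to $H$ are therefore legitimate for $H$.

Consequently, if these assignments are not legitimate and the local checks pass, then $w_H\notin V_H$. Since $V_H$ is a vector space, at most one $r\in F$ then satisfies $z_H+rw_H\in V_H$. This value is determined before the last member of $H$ draws her $r_i$. So the probability that the assignments are not legitimate, while all members of $H$ hold the same record and pass their checks, is at most $2^{-\beta}$.

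All records of $H$ are determined before the last member of $H$ draws her $\rho_i$. If two of them differ, say $x\ne x'$, then the code passes both students' checks only if $\rho$ is one of the at most $d$ roots of $\chi_x-\chi_{x'}$. The last draw agrees with one of these roots with probability at most $d\,2^{-\beta}$. The total error is thus at most $(d+1)2^{-\beta}$. Taking $\beta=\lceil\log((d+1)/\eps)\rceil$ proves~(ii) and~(iii), and the code has length $2n\beta=O(n\log(N/\eps))$.
\end{proof}

\section{Omitted example}\label{sec:example}

\begin{example}
This example illustrates the record step. School $s$ has one seat and ranks the students in the order $1,2,3$. Students $2$ and $3$ are applicants, and student $1$ finds no school acceptable. Each of $\DA$, $\BM$, $\TTC$, and $\EA$ gives the seat to student $2$. Without a procedure, the designer can safely give it to student $3$. Student $2$ supposes that student $1$ applied, and student $3$ supposes that nobody else did.

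Consider the pattern on $\{1,2\}$ in which student $1$ does not apply, student $2$ applies, and both are unassigned. This pattern is forbidden. If the designer favors student $3$, then students $1$ and $2$ both fit it, so she must hand out both labels before she knows $r$. They add up to $r$ with probability at most $2^{-\beta}$. The silence of student $3$ is of no help. Apart from such luck, the designer's only recourse is to give students $1$ and $2$ different records, which the later stages are built to expose.

Now suppose that student $1$ does apply and is admitted. She no longer fits the pattern, so the designer chooses her label after seeing $r$, and the sum is correct. Student $2$ sees her own label and a second label that completes the sum. She cannot tell when that label was chosen, so it tells her nothing about student $1$.
\end{example}

\end{document}
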